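\documentclass[preprint,3p,times,number]{elsarticle}
\biboptions{sort&compress}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tT}{t_{\rm T}}
\newcommand{\tC}{t_{\rm C}}

\begin{document}

\begin{frontmatter}
\title{Cosmic anisotropic hair forces a big crunch in nonlocal RT gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nonlocal RT gravity produces cosmic acceleration without a cosmological constant. A recent numerical study found that it also amplifies the shear of a Bianchi type I universe, but the variables used there diverge after a finite number of e-folds, and the outcome of the instability remained unknown. In this paper, we determine the entire future evolution analytically. For dust, radiation and retarded initial conditions, we prove that any nonzero shear stops the expansion, even if a positive cosmological constant is added. The reported divergence is this turnaround, at which the geometry is regular. The universe then reaches a curvature singularity within a proper time $3\pi/(\sqrt5\,m)$, where $m$ is the mass scale of the theory. The singularity is of Kasner type with logarithmic corrections, and its exponents are explicit functions of the initial shear. Only the exactly isotropic universe expands forever, with $a\propto t\ln t$ at late times. For a small initial squared shear $\epsilon m^2$, the lifetime is asymptotic to $m^{-1}[2\ln(1/\epsilon)/\ln\ln(1/\epsilon)]^{1/2}$.
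\end{abstract}
\end{frontmatter}

\section{INTRODUCTION}\label{sec:intro}
Hints of a preferred direction in quasar and supernova data \cite{Secrest,McConville} have renewed interest in whether cosmic isotropy is stable. In general relativity, a positive cosmological constant isotropizes every initially expanding Bianchi universe other than type IX, provided that the matter obeys the strong and dominant energy conditions \cite{Wald}. This cosmic no-hair theorem can be evaded with vector fields \cite{Watanabe} or quadratic curvature terms \cite{Barrow}. A small anisotropy can even change the fate of a universe. With a nonminimally coupled scalar field, it produces a singularity where the effective Planck mass vanishes \cite{Starobinsky,Abramo}. Here we ask what anisotropy does to the fate of the universe in nonlocal RT gravity.

This theory was proposed by Maggiore \cite{Maggiore} and fits cosmological data about as well as $\Lambda$CDM \cite{Belgacem20}. In units $8\pi G=c=1$, it is defined by
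\begin{equation}\label{RT}
G_{\mu\nu}-\frac{m^2}{3}\left(g_{\mu\nu}\square^{-1}R\right)^{\rm T}=T_{\mu\nu},
\end{equation}
with a retarded $\square^{-1}$, a transverse projection $\rm T$, and $m$ of the order of the Hubble constant. Foffa, Maggiore and Mitsou \cite{Foffa} integrated the isotropic equations numerically and saw the dark energy density decay in the future. Analytical late-time results exist for other nonlocal models \cite{Dirian,Giani}, including a big rip in the $R\,\square^{-2}R$ model, but they assume isotropy.

The closest work to ours is that of Zhou, Tian and Zhu \cite{ZTZ}. They derived the Bianchi I equations of RT gravity, classified the critical points, and found numerically that the shear eventually grows, contrary to the no-hair expectation. Their variables are normalized by the Hubble rate and blow up at a finite value of the scale factor. It therefore remained open whether the growth occurs for every initial shear, what the blow-up means, and how the universe ends. We answer all three questions for the full nonlinear equations, with no smallness assumption and no numerical input.

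Sec.~\ref{sec:dyn} casts the equations in a form that is regular at zero Hubble rate. Sec.~\ref{sec:phase} states the main theorem and follows the trajectories through phase space. Sec.~\ref{sec:asym} derives the asymptotic laws, and Sec.~\ref{sec:con} discusses the consequences.

\section{DYNAMIC ANALYSIS}\label{sec:dyn}
Set $\mu=m^2/3$. The local form of Eq.~\eqref{RT} is \cite{Maggiore,ZTZ}
\begin{equation}\label{local}
G_{\mu\nu}+\mu\left(Ug_{\mu\nu}+\nabla_{(\mu}S_{\nu)}\right)=T_{\mu\nu},\qquad \square U=-R,
\end{equation}
where $S_\mu$ is determined by the divergence of the first equation. We take
\begin{equation}
\dd s^2=-\dd t^2+\sum_{i=1}^3a_i^2(\dd x^i)^2,\qquad a_i=ae^{\alpha_i},\qquad \sum_i\alpha_i=0,
\end{equation}
and define $H=\dot a/a$, $V=a^3$ and the squared shear $\Sigma=\frac12\sum_i\dot\alpha_i^2$. For homogeneous auxiliary fields, the $0i$ equations make the components $S^i$ constant \cite{ZTZ}. They then form a Killing vector and drop out of Eq.~\eqref{local}. The matter consists of dust and radiation, with nonnegative densities $\rho_M\propto a^{-3}$ and $\rho_R\propto a^{-4}$, so that $\rho=\rho_M+\rho_R$ and $p=\rho_R/3$.

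In terms of
\begin{equation}
u=\mu U,\qquad v=\dot U,\qquad s=\mu S_0,\qquad y=\dot s,
\end{equation}
the Bianchi I equations, Eq.~(13) of Ref.~\cite{ZTZ}, read
\begin{subequations}\label{sys}
\begin{align}
\dot s&=u+\rho+\Sigma-3H^2,\label{eqs}\\
2\dot H&=u-p-\Sigma-Hs-3H^2,\label{eqH}\\
\dot u&=\mu v,\qquad \dot v+3Hv=R=6\dot H+12H^2+2\Sigma,\label{eqv}\\
\ddot\alpha_i&=(s-3H)\dot\alpha_i,\qquad \dot\Sigma=(2s-6H)\Sigma.\label{eqSig}
\end{align}
\end{subequations}
The remaining equation follows by differentiating Eq.~\eqref{eqs}:
\begin{equation}\label{eqy}
\dot y+3Hy=\mu v+(3H^2+2\Sigma)s.
\end{equation}
Together with matter conservation, Eq.~\eqref{sys} is a polynomial system for $(H,s,u,v,\Sigma,\rho_M,\rho_R)$. A solution thus continues as long as these variables stay bounded. By Eq.~\eqref{eqSig}, $\Sigma$ is either identically zero or always positive. In the second case the quantities
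\begin{equation}\label{kappa}
\kappa_i=\frac13\left(1-\frac{\dot\alpha_i}{\sqrt{\Sigma/3}}\right)
\end{equation}
are constant, and they satisfy the Kasner relations $\sum_i\kappa_i=\sum_i\kappa_i^2=1$.

We mark values at $t=0$ by an asterisk and impose
\begin{equation}\label{data}
s_*=y_*=v_*=0,\qquad u_*\ge0,\qquad H_*>0,\qquad \rho_{M*}+u_*>0.
\end{equation}
Eq.~\eqref{eqs} then gives $3H_*^2=\Sigma_*+\rho_*+u_*$. The choice $u_*=0$ is the retarded prescription that defines the minimal model \cite{Foffa}, and it is the one integrated in Ref.~\cite{ZTZ}. By Eq.~\eqref{local}, a positive $u_*$ is the same as a cosmological constant $\Lambda=u_*$. The last condition in Eq.~\eqref{data} excludes only the case in which $R\equiv0$ and the nonlocal term is never activated.

Our analysis uses the operator $\DD f=\dot f+3Hf=V^{-1}\dd(Vf)/\dd t$ and the four combinations
\begin{equation}
L=H-\tfrac12s,\qquad M=3L^2-\Sigma-\rho,\qquad \Pi=u-p-Hs,\qquad D=\Sigma-3H^2.
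\end{equation}
The $S_\mu$ term in Eq.~\eqref{local} is the Hessian of $\int s\,\dd t$, and $L$ is a weighted expansion rate of the kind used in Bakry--\'Emery singularity theorems \cite{Case,Galloway}. We will not need those theorems. Eq.~\eqref{sys} gives the algebraic relations
\begin{subequations}
\begin{align}
R&=3\Pi-D=\rho_M+4u-y-3Hs,\label{idR}\\
2\dot H&=\Pi-\Sigma-3H^2=y-Hs-2\Sigma-\rho-p,\label{idH}\\
u&=y+M+3Hs-\tfrac34s^2,\label{idu}
\end{align}
\end{subequations}
and direct differentiation gives
\begin{subequations}
\begin{align}
\dot L&=-\tfrac12Hs-\Sigma-\tfrac12(\rho+p),\label{dL}\\
\dot M+sM&=\tfrac12s\,(\rho+3p-3Ls),\label{dM}\\
\dot\Pi+(\tfrac12s+H)\Pi&=\mu v+\tfrac12s(\Sigma+H^2)-H(D+\rho_M),\label{dPi}\\
\DD D&=2s\Sigma-3H\Pi.\label{dD}
\end{align}
\end{subequations}
Since $\DD v=R$, $\DD s=y+3Hs$ and $2\DD H=\Pi-D$, we also have
\begin{subequations}
\begin{align}
\DD(v-3s)&=\rho_M+4M-3s^2,\label{v3s}\\
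\DD(v-2H)&=2\Pi,\label{v2H}\\
\DD(v-6H)&=2D,\label{v6H}\\
\DD(s+4H-v)&=\rho+p+4Hs.\label{v4H}
\end{align}
\end{subequations}

\section{PHASE SPACE ANALYSIS}\label{sec:phase}
We write $f\sim g$ for $f/g\to1$. The symbols $C$ and $C_i$ denote positive constants, and times inside logarithms are measured in units of $1/m$.

\medskip
\noindent\textbf{Theorem.} \emph{Let $m>0$, and consider the maximal future solution of Eq.~\eqref{sys} with data \eqref{data}.}
\begin{enumerate}
\item[(A)] \emph{If $\Sigma_*>0$, the solution ends at a finite time $\tC$. The Hubble rate has exactly one zero $\tT<\tC$. This zero is simple, and}
\begin{equation}\label{resA}
\tC-\tT\le\frac{3\pi}{\sqrt5\,m}.
\end{equation}
\item[(B)] \emph{If $\Sigma_*>0$, then as $\tau=\tC-t\to0$,}
\begin{equation}\label{resB}
a_i\sim C_i\,\tau^{\kappa_i}|\ln\tau|^{1-\kappa_i},\qquad
\Sigma\sim3H^2\sim\frac1{3\tau^2},\qquad
R\sim-\frac{2}{(\tau\ln\tau)^2},
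\end{equation}
\emph{where $\kappa_i$ is given by Eq.~\eqref{kappa} at $t=0$.}
\item[(C)] \emph{If $\Sigma_*=0$, the solution expands forever, with $a\sim Ct\ln t$ and $s\sim m^2t\ln t$.}
\item[(D)] \emph{If $\epsilon=\Sigma_*/m^2\to0^+$ at fixed $\rho_{M*}$, $\rho_{R*}$ and $u_*$, then}
\begin{equation}\label{resD}
\tC\sim\tT\sim\frac1m\sqrt{\frac{2\ln(1/\epsilon)}{\ln\ln(1/\epsilon)}}.
\end{equation}
\end{enumerate}

This section proves (A) by showing that every anisotropic trajectory crosses the three regions of Table~\ref{tab} in order.

\begin{table}[ht]
\centering
\caption{The three stages of an anisotropic solution and the main inequalities that hold in each.}\label{tab}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c}
\hline\hline
stage & interval & region & inequalities\\
\hline
early expansion & $0<t<t_1$ & $0<s<2H$ & $v\ge s$, \ $M\ge-\frac38s^2$\\
late expansion & $t_1<t<\tT$ & $0<2H<s$ & $v\ge2H$, \ $\Pi>0$\\
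contraction & $\tT<t<\tC$ & $H<0<s$ & $-\frac12s\Sigma<\mu v<2s\Sigma$, \ $\Pi>0$, \ $D>0$\\
\hline\hline
\end{tabular}
\end{table}

We repeatedly use the fact that an inequality $\dot f+gf\ge0$, with $g$ continuous, preserves both $f\ge0$ and $f>0$. Three further facts hold on any interval that starts at $t=0$ and on which $H\ge0$ and $v\ge0$.

First, $\dot v_*=\rho_{M*}+4u_*>0$, so $v$ is positive just after $t=0$. Integrating Eq.~\eqref{eqy} twice gives a Volterra equation for $s$ with a nonnegative kernel and a positive source. Hence $u$, $s$ and $y$ are positive for $t>0$.

Second, Eqs.~\eqref{sys} and \eqref{idR} imply
\begin{equation}\label{apriori}
\dot v\le\rho_M+4u,\qquad 2\dot H+\Sigma\le u,\qquad \dot s\le u+\rho+\Sigma.
\end{equation}
Since $\rho$ does not increase, $u$, $v$, $H$, $\int_0^t\Sigma\,\dd t$ and $s$ grow at most exponentially. By Eq.~\eqref{eqSig}, $\Sigma$ is bounded on finite intervals. The solution therefore cannot blow up while $H,v\ge0$.

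Third, let $B_1=y-\frac34Hs$. Eq.~\eqref{idH} gives $2\dot H\le y-Hs$, and Eq.~\eqref{eqy} then gives
\begin{equation}
\dot B_1+\left(\tfrac{15}4H+\tfrac38s\right)B_1\ge\tfrac3{16}H^2s+\tfrac3{32}Hs^2\ge0 .
\end{equation}
Consequently,
\begin{equation}\label{B1}
y\ge\tfrac34Hs.
\end{equation}

\subsection{THE EARLY EXPANSION}\label{sec:early}
Consider the solution up to the first positive time, if any, at which $v$ or $L$ vanishes. On this interval $H>0$ and $r=s/H\in[0,2]$. With $q=\sqrt{4\Sigma/3}$, define
\begin{equation}
B_2=y-sq,\qquad B_3=M+\tfrac38s^2,\qquad B_4=v-3s+\frac{s^2}H,\qquad B_5=M+\tfrac1{12}uU.
\end{equation}
These functions are nonnegative at $t=0$, because $M_*=u_*$. We show in turn that they remain so.

For $B_2$, we use $\dot q=(s-3H)q$, Eq.~\eqref{eqy} and $H\ge s/2$ to find
\begin{equation}
\dot B_2+(3H+q)B_2=\mu v+s\left(3H^2-sq+\tfrac12q^2\right)\ge s\left[\tfrac14s^2+\tfrac12(s-q)^2\right]\ge0.
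\end{equation}

For $B_3$, put $\lambda=L-q/2$. Eq.~\eqref{dM} and $y\ge sq$ give
\begin{equation}
\dot B_3+sB_3\ge s\left(\tfrac38s^2-\tfrac32s\lambda+\tfrac12\rho\right).
\end{equation}
The bracket is nonnegative if $\lambda\le0$. If $\lambda>0$ and $B_3<0$, then $M<0$, so $\rho>3L^2-\frac34q^2=3\lambda(\lambda+q)\ge3\lambda^2$. The bracket then exceeds $\frac38(s-2\lambda)^2$. Thus $\dot B_3\ge0$ wherever $B_3<0$, and $B_3$ cannot become negative.

For $B_4$, the bounds $2\dot H\le y-Hs$ and \eqref{B1} give
\begin{equation}
\DD\!\left(\frac{s^2}H\right)\ge s^2\left[3+\left(2-\frac r2\right)\frac y{Hs}+\frac r2\right]\ge\frac92s^2.
\end{equation}
Eq.~\eqref{v3s} and $B_3\ge0$ give $\DD(v-3s)\ge-\frac92s^2$. Hence $\DD B_4\ge0$. Using also Eq.~\eqref{idu}, we now have
\begin{equation}\label{uv}
v\ge(3-r)s\ge s,\qquad u\ge\tfrac18(30-9r)Hs.
\end{equation}

For $B_5$, Eqs.~\eqref{dM} and \eqref{uv} give
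\begin{equation}
\dot B_5+sB_5\ge\tfrac16uv-\tfrac32Ls^2\ge\tfrac1{16}Hs^2\,(3r^2-7r+6)\ge0,
\end{equation}
since the quadratic has no real root.

By Eq.~\eqref{uv}, $v$ does not vanish on this interval. Moreover, $\dot L\le-s^2/4$ and $s$ increases, so $L$ reaches zero at a finite time $t_1$. There $r=2$ and $M=-\Sigma-\rho$, and the bounds above become
\begin{equation}\label{t1}
v\ge2H,\qquad \Sigma+\rho\le\tfrac38s^2\le\tfrac12u,\qquad \Sigma+\rho\le\tfrac1{12}uU\qquad(t=t_1).
\end{equation}

\subsection{THE LATE EXPANSION}\label{sec:late}
Let $\ell=-L$ and $\Theta=2\ell\sqrt\Sigma+4H^2-\rho_M$. Eq.~\eqref{t1} shows that $p\le u/6$, $\Pi\ge s^2/8$ and $\Theta\ge5s^2/8$ at $t_1$.

Consider the solution from $t_1$ up to the first zero, if any, of $\Pi$ or $H$. Eq.~\eqref{v2H} gives $v\ge2H\ge0$, so the three general facts above apply. Eq.~\eqref{dL} gives $\ell\ge0$ and hence $\dot\ell\ge\Sigma+H^2$. Therefore
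\begin{equation}
\DD\Theta=2\sqrt\Sigma\,(\dot\ell+s\ell)+4H(\Pi-\Sigma)\ge2\sqrt\Sigma\,\bigl(\sqrt\Sigma-H\bigr)^2\ge0,
\end{equation}
and $\Theta$ stays positive. Eq.~\eqref{dPi} can be written as
\begin{equation}
\dot\Pi+(\tfrac12s+H)\Pi=\mu v+\ell(\Sigma+H^2)+H(4H^2-\rho_M)\ge\mu v+H\Theta\ge0,
\end{equation}
so $\Pi$ cannot vanish. In addition, $u$ does not decrease, $\rho$ does not increase, and Eqs.~\eqref{eqs} and \eqref{B1} give $u\le y+3H^2\le y+\frac32Hs\le3y$. Up to and including the first zero of $H$, we thus have
\begin{equation}\label{late}
\Pi>0,\qquad v\ge2H,\qquad y\ge\tfrac13u,\qquad \rho\le\tfrac12u,\qquad p\le\tfrac16u.
\end{equation}
Everything so far also holds for $\Sigma_*=0$. In the rest of this section, $\Sigma_*>0$.

Suppose that $H$ never vanishes. The solution is then global, and $y\ge u(t_1)/3$ gives $s\ge Ct$ at late times. By Eq.~\eqref{B1}, $\dot\Sigma/\Sigma\ge2s-8\dot s/s$. Since $\ln s=O(t)$, it follows that $\ln\Sigma\ge Ct^2-O(t)$. This contradicts the exponential bound on $\int_0^t\Sigma\,\dd t$. Hence $H$ has a first zero $\tT$, at which all variables are finite. We mark values at this time by a subscript T.

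We next show that $U$ cannot be small at the turnaround. Let $t'\in(t_1,\tT)$ be the first time at which $s=3H$. On $[t_1,t']$, neither $\Sigma$ nor $\rho$ increases, so Eqs.~\eqref{t1} and \eqref{late} give $\Sigma+\rho\le uU/12\le Uy/4$. Also $Hs/2\le sv/4$. Eq.~\eqref{dL} then yields
\begin{equation}
\dot\ell\le\tfrac14(sv+Uy)=\tfrac14\frac{\dd(sU)}{\dd t}.
\end{equation}
Thus $\ell\le sU/4$ on this interval. At $t'$ we have $\ell=s/6$, so $U(t')\ge2/3$.

Finally, $\dot H_{\rm T}\le0$ and Eq.~\eqref{eqH} give $\Sigma_{\rm T}\ge u_{\rm T}-p_{\rm T}\ge\frac56u_{\rm T}$. Eq.~\eqref{v4H} gives $v<s+4H$ on $[0,\tT]$. Altogether,
\begin{equation}\label{turn}
u_{\rm T}\ge\tfrac23\mu,\qquad \Sigma_{\rm T}\ge\tfrac59\mu,\qquad 0\le v_{\rm T}<s_{\rm T}.
\end{equation}

\subsection{THE CONTRACTION}\label{sec:contr}
To exclude a bounce, define
\begin{equation}
\Delta=D+p-u,\qquad G_+=\tfrac12s\Sigma+\mu v,\qquad G_-=2s\Sigma-\mu v.
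\end{equation}
Eqs.~\eqref{eqH} and \eqref{dD} give
\begin{equation}\label{Delta}
2\dot H+(s+6H)H=-\Delta,\qquad \dot\Delta=G_--H(3\Pi+3D+4p).
\end{equation}
At $\tT$, both $G_+$ and $G_-$ are positive by Eq.~\eqref{turn}, and $\Delta\ge0$. If $\Delta_{\rm T}$ were zero, we would have $\dot H_{\rm T}=0$ and $2\ddot H_{\rm T}=-G_-<0$. Then $H$ would be negative just before $\tT$, which is false. So the zero of $H$ is simple, and the six functions
\begin{equation}\label{six}
y,\quad D,\quad \Pi,\quad \Delta,\quad G_-,\quad G_+
\end{equation}
are positive at $\tT$.

Suppose that one of them vanishes later, and consider the interval up to the first such time. There Eq.~\eqref{Delta} gives $H<0$ for $t>\tT$. Both $s$ and $\Sigma$ increase, so $2\Sigma>\mu$. Eqs.~\eqref{eqy}, \eqref{dD}, \eqref{dPi} and \eqref{Delta} give
\begin{equation}\label{four}
\dot y\ge\tfrac32s\Sigma,\qquad \DD D\ge0,\qquad \dot\Pi+(\tfrac12s+H)\Pi\ge G_+,\qquad \dot\Delta\ge G_-.
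\end{equation}
None of the first four functions can therefore vanish. For the last two we use
\begin{equation}
\DD(s\Sigma)=\Sigma\,(y+2s^2-3Hs).
\end{equation}
Since $y-3Hs-R=2\Delta+\rho+p\ge0$, we obtain $\DD G_-\ge(2\Sigma-\mu)(y-3Hs)\ge0$.

For $G_+$ we have $\DD G_+\ge\frac12\Sigma y+\mu R$, which is positive while $R\ge0$. If $R$ becomes negative, let $t''\ge\tT$ be the infimum of the times at which it is negative. Up to $t''$, Eq.~\eqref{eqv} gives $v\ge0$, so $u(t'')\ge2\mu/3$. Eq.~\eqref{idR} and $R(t'')\le0$ then give $y(t'')\ge4u(t'')>2\mu$. Afterwards $y$ increases and $R=3\Pi-D\ge-\Sigma$. Hence $\DD G_+\ge\Sigma(y/2-\mu)\ge0$ in this case too.

This is a contradiction. All six functions in Eq.~\eqref{six} stay positive, and $H$ stays negative, for as long as the solution exists.

Now put $f=\int_{\tT}^ts\,\dd t$. Eq.~\eqref{eqSig} gives $\Sigma\ge\Sigma_{\rm T}e^{2f}$, and Eq.~\eqref{eqs} gives $y_{\rm T}>\Sigma_{\rm T}$. Integrating the first inequality in Eq.~\eqref{four}, we find $\ddot f=y\ge\frac34\Sigma_{\rm T}e^{2f}$. Multiplying by $\dot f$ and integrating again gives $\dot f^2\ge\frac34\Sigma_{\rm T}(e^{2f}-1)$. Therefore
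\begin{equation}
t-\tT\le\frac2{\sqrt{3\Sigma_{\rm T}}}\int_0^\infty\frac{\dd f}{\sqrt{e^{2f}-1}}=\frac\pi{\sqrt{3\Sigma_{\rm T}}}\le\frac{3\pi}{\sqrt5\,m},
\end{equation}
where the last step uses Eq.~\eqref{turn}. This proves (A).

\section{ASYMPTOTIC EVOLUTION}\label{sec:asym}

\subsection{THE FINAL SINGULARITY}\label{sec:sing}
We first show that the increasing function $\Sigma$ diverges at $\tC$. If it were bounded, $D>0$ would bound $H$, and hence $\rho$. Next, $\Delta>0$ would bound $u$ from above, and Eq.~\eqref{eqs} would bound $y$ and $s$. Finally, $G_\pm>0$ would bound $v$, and hence $u$. The solution could then be continued past $\tC$.

Both $\rho$ and $u$ are negligible compared with $\Sigma$. Eq.~\eqref{eqSig} gives $V_{\rm T}/V\le\sqrt{\Sigma/\Sigma_{\rm T}}$, so $\rho=O(\Sigma^{2/3})$. Eq.~\eqref{v2H} still gives $v\ge2H$, so $u\ge-O(\ln\Sigma)$. Since $s$ increases, Eq.~\eqref{v4H} gives
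\begin{equation}
V(s+4H-v)\ge4\int_{\tT}^tVHs\,\dd t\ge-\tfrac43sV_{\rm T}.
\end{equation}
Thus $v\le\frac73s\sqrt{\Sigma/\Sigma_{\rm T}}\le C\,\dd\sqrt\Sigma/\dd t$, and so $|u|=O(\sqrt\Sigma)$.

We now normalize by the shear. Define
\begin{equation}
\sigma=\sqrt{\Sigma/3},\qquad X=-\frac H\sigma\in(0,1),\qquad Z=\frac s\sigma>0,\qquad J=1-X^2-XZ,
\end{equation}
and let a prime denote $\dd/\dd\xi$, where $\dd\xi=\sigma\,\dd t$. Eq.~\eqref{sys} becomes
\begin{equation}\label{norm}
X'=\tfrac32J-\tfrac12E_2,\qquad Z'=3J-Z^2+E_1,\qquad(\ln\sigma)'=Z+3X,
\end{equation}
where $E_1=(u+\rho)/\sigma^2$ and $E_2=(u-p)/\sigma^2$ are $O(\sigma^{-2/3})$. Since $Z'\le3+E_1-Z^2$, $Z$ is bounded. Then $(\ln\sigma)'$ is bounded too, and $\xi\to\infty$ as $t\to\tC$.

Because $E_1\ge E_2$, Eq.~\eqref{norm} implies
\begin{equation}
(Z+2X)'\ge6-\tfrac32(Z+2X)^2,\qquad(Z-2X)'=-Z^2+E_1+E_2.
\end{equation}
The first relation gives $\liminf(Z+2X)\ge2$. Hence $(\ln\sigma)'\ge2-o(1)$ and $E_{1,2}=O(e^{-\xi})$. The second then gives $\int^\infty Z^2\dd\xi<\infty$. As $Z'$ is bounded, $Z\to0$, and therefore $X\to1$.

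The logarithms in Eq.~\eqref{resB} arise because $Z$ decays slowly. By Eq.~\eqref{eqy}, the positive function $W=y/(s\sigma)$ obeys
\begin{equation}
W'=6+3X^2-W^2-ZW+\frac{\mu v}{s\sigma^2}\ge9-W^2-ZW-o(1),
\end{equation}
where we used $v\ge-2\sigma$ and $s\ge s_{\rm T}$. So $\liminf W\ge3$, and $Z'/Z=W-Z-3X\ge-o(1)$. In particular, $Z\ge Ce^{-\xi/4}$ and $E_{1,2}/Z^2=O(e^{-\xi/2})=O(Z)$.

For $j=J/Z^2$, Eq.~\eqref{norm} now gives
\begin{equation}\label{jeq}
j'=-\left(6X+\tfrac32Z+\frac{2Z'}Z\right)j+X+O(Z),\qquad
\left(\frac1Z\right)'=1-3j+O(e^{-\xi/2}).
\end{equation}
The bracket multiplying $j$ eventually exceeds $5$, so $j$ is bounded. It follows that $Z'/Z=O(Z)$ and, from $J=O(Z^2)$, that $X=1-Z/2+O(Z^2)$. The first equation thus reduces to $j'=1-6j+O(Z)$, and $j\to1/6$. The second gives $Z\sim2/\xi$. Inserting this back gives $j=1/6+O(1/\xi)$, and hence
\begin{equation}
Z=\frac2\xi+O\!\left(\frac{\ln\xi}{\xi^2}\right),\qquad X=1-\frac1\xi+O\!\left(\frac{\ln\xi}{\xi^2}\right).
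\end{equation}

The error terms are integrable. From $(\ln\sigma)'=Z+3X$ and $(\ln a_i)'=1-X-3\kappa_i$ we obtain
\begin{equation}
\sigma\sim C\,\frac{e^{3\xi}}\xi,\qquad a_i\sim C_i\,\xi\,e^{-3\kappa_i\xi}.
\end{equation}
Also $\dd\sigma^{-1}/\dd t=-(Z+3X)\to-3$, so $\sigma\sim1/(3\tau)$ and $\xi\sim|\ln\tau|/3$. These relations give the first two statements in Eq.~\eqref{resB}. The third follows from Eq.~\eqref{idR}:
\begin{equation}
R=-\sigma^2\left[3J+O(e^{-\xi})\right]\sim-\tfrac12\sigma^2Z^2\sim-\frac2{(\tau\ln\tau)^2}.
\end{equation}
This proves (B). The curvature diverges for every direction of the initial shear. This includes $\kappa_i=(1,0,0)$, for which the Kasner metric of general relativity is flat.

\subsection{THE ISOTROPIC LIMIT AND THE LIFETIME}\label{sec:life}
For $\Sigma_*=0$, Eqs.~\eqref{idH} and \eqref{late} give $2\dot H>-3H^2$ after $t_1$. Thus $H$ cannot reach zero in finite time, and the solution expands forever. Eq.~\eqref{v6H} gives $v<6H$ throughout.

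We treat this solution together with its neighbours $\Sigma_*=\epsilon m^2$, and set $m=1$. Fix a time $t_0>1$ that exceeds the isotropic value of $t_1$. By continuous dependence on the data, every solution with small $\epsilon$ is in its late expansion at $t_0$, with $v<6H$ and $\Sigma<H^2/t$. Let $t_\epsilon$ be the first later time at which $\Sigma=H^2/t$, with $t_\epsilon=\infty$ for $\epsilon=0$. For $\epsilon>0$ we have $t_\epsilon<\tT$, and continuous dependence gives $t_\epsilon\to\infty$ as $\epsilon\to0$.

Between $t_0$ and $t_\epsilon$ we have $D<0$, so $2H\le v<6H$. The estimates in the next three paragraphs refer to large $t\le t_\epsilon$. They are uniform in $\epsilon$, since they use only differential inequalities and the values at $t_0$, which converge as $\epsilon\to0$.

Eq.~\eqref{late} gives $s\ge Ct$ and $H<u/s$. Eq.~\eqref{B1} gives $\dot u\le6\mu H\le8\mu\dot s/s$, so $u=O(\ln s)$. Hence $H$, $v$, $sH^2$ and $s\Sigma$ tend to zero. The right-hand side of Eq.~\eqref{dPi} then tends to zero, and so does $\Pi$.

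It follows that $Hs=u-p-\Pi\ge\frac34u$ at late times, whereas $y\le u+\rho\le\frac32u$. Thus $H\ge\dot s/(2s)$ and $a\to\infty$. This gives $\rho\to0$ and, since $v\ge2H$, also $u\to\infty$. Both $Hs$ and $y$ therefore equal $u+o(1)$. Using $sv<6u$, we find
\begin{equation}
\frac{\dd}{\dd t}\left(\frac su\right)=\frac yu-\frac{\mu sv}{u^2}\to1,
\end{equation}
so $s\sim ut$ and $H\sim1/t$.

By Eq.~\eqref{v6H}, the function $\zeta=t(v-6H)$ obeys
\begin{equation}
t\dot\zeta=(1-3Ht)\zeta+2t^2D=-[2+o(1)]\,\zeta-6+o(1).
\end{equation}
Hence $\zeta\to-3$ and $v\sim3/t$. Since $3\mu=1$, this gives
\begin{equation}\label{iso}
u\sim\ln t,\qquad s\sim t\ln t.
\end{equation}

For $\epsilon=0$, Eq.~\eqref{dL} gives
\begin{equation}
\frac{\dd}{\dd t}\left(\frac\ell a\right)=\frac{2H^2+\rho+p}{2a}.
\end{equation}
The right-hand side is positive, and it is integrable because $a=t^{1+o(1)}$. Thus $\ell/a$ has a finite positive limit. As $\ell\sim s/2$, this proves (C).

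For $\epsilon>0$, Eqs.~\eqref{eqSig} and \eqref{iso} give
\begin{equation}\label{growth}
\ln\frac{\Sigma(t)}\epsilon=\int_0^t(2s-6H)\,\dd t\sim t^2\ln t\qquad(t\le t_\epsilon).
\end{equation}
The instability is therefore faster than any exponential. Since $\Sigma(t_\epsilon)\sim t_\epsilon^{-3}$, we obtain $t_\epsilon^2\ln t_\epsilon\sim\ln(1/\epsilon)$. Taking logarithms gives $2\ln t_\epsilon\sim\ln\ln(1/\epsilon)$, so $t_\epsilon$ is asymptotic to the right-hand side of Eq.~\eqref{resD}.

It remains to compare $t_\epsilon$ with $\tT$. Suppose that the expansion lasts throughout $[t_\epsilon,t_\epsilon+1]$. Eq.~\eqref{apriori} shows that $u$, $H$ and $\int_{t_\epsilon}^t\Sigma\,\dd t$ are $O(\ln t_\epsilon)$ there. For small $\epsilon$, it follows that $\dot\Sigma/\Sigma=2s-6H\ge t_\epsilon$. The integral of $\Sigma$ over the interval is then at least $Ct_\epsilon^{-4}e^{t_\epsilon}$, which is a contradiction. Hence $t_\epsilon<\tT<t_\epsilon+1$. Together with Eq.~\eqref{resA}, this proves (D).

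\section{CONCLUSION}\label{sec:con}
We have determined the future of every Bianchi I universe of RT gravity that contains dust and radiation and starts from the data \eqref{data}. The isotropic solution expands forever. Every other solution turns around once and ends in the singularity \eqref{resB}, even with a positive cosmological constant. Reducing the initial shear postpones the end only by the slowly growing amount in Eq.~\eqref{resD}.

These results prove the instability observed in Ref.~\cite{ZTZ} and change its interpretation. That work uses $N=\ln(a/a_0)$ as time and $x_5=\Sigma/(3H^2)$ as the measure of anisotropy. Near the turnaround, Eq.~\eqref{Delta} gives $H^2\sim\Delta_{\rm T}(N_{\rm T}-N)$, so
\begin{equation}
x_5\sim\frac{\Sigma_{\rm T}}{3\Delta_{\rm T}(N_{\rm T}-N)}.
\end{equation}
This pole is caused by $H=0$. The shear itself is bounded on the whole expanding branch and diverges only at the crunch, where $N\to-\infty$ and $x_5\to1$. The unique stable critical point found in Ref.~\cite{ZTZ} has $s/H<0$, so an expanding solution with data \eqref{data} never approaches it.

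The instability has had little effect so far. Homogeneous shear is a tensor mode of zero wave number, and Eq.~\eqref{eqSig} identifies $s/(2H)$ with the function $\delta$ that modifies the friction of gravitational waves \cite{Belgacem19}. For small shear, the growth of $\Sigma a^6$ since a given redshift is therefore $(d_L^{\rm gw}/d_L^{\rm em})^{-4}$, where $d_L^{\rm gw}/d_L^{\rm em}=\exp(-\int\delta\,\dd N)$ is the ratio of the gravitational-wave and electromagnetic luminosity distances. For the minimal model, Ref.~\cite{Belgacem19} reports $\delta\simeq0.15$ today and a distance ratio of about $0.93$ at high redshift. In this model the present Universe is still in the stage of Sec.~\ref{sec:early}, and $\Sigma a^6$ has grown by a factor of only about $1.3$. The mechanism thus cannot have turned a negligible shear at recombination into an observable one today.

Our theorem concerns the classical equation \eqref{RT}, which as an effective description need not hold arbitrarily close to the singularity. It does not cover the variants with initial conditions set during inflation, in which $\delta$ is negative today \cite{Belgacem19}. Those variants, other Bianchi types and inhomogeneous perturbations remain to be studied.

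\end{document}
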